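# On-shell Feynman integrals with massive bubble chains at any number of loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** On-shell integrals containing a chain of bubbles with masses $0$, $m$ and $M$ are calculated for any number of loops, to all orders in $\varepsilon$, and exactly in $m/M$. They include the four most difficult three-loop master integrals with two masses. For arbitrary masses, we prove that a class of such integrals is polylogarithmic if and only if it contains at most two different non-zero masses.

## 1 Introduction

Pole masses, wave-function renormalization constants and anomalous magnetic moments are determined by two-leg integrals at $p^2=M^2$. When a closed loop carries another mass $m$, they depend on
$$x=\frac mM .\tag{1.1}$$
The two-loop integrals are well understood [1,2].

At three loops, Bekavac, Grozin, Seidel and Smirnov [3] calculated the 27 master integrals, 23 of them in terms of harmonic polylogarithms (HPLs) [4]. For the other four, numbered 5.2, 5.2a, 5.3 and 5.3a, the highest required orders in $\varepsilon$ were obtained only as series in $x$ and numerically. Fael, Schönwald and Steinhauser [5] found these terms and one further order analytically, using two new letters containing $\sqrt{1-x^2}$.

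At four loops, eight colour structures of the two-mass pole-mass relation are known analytically [6], and the other eight semi-analytically [7]. Chains of up to four lepton loops in $g-2$ have been calculated case by case in four dimensions [8,9]. With three masses, the three-loop term of $g-2$ is known as double hypergeometric series [10].

All these calculations have a fixed number of loops and a fixed order in $\varepsilon$. Here we remove both restrictions for the class containing the four difficult integrals:
$$I=\int\frac{d^dq}{i\pi^{d/2}}\,\frac{\prod_{i=1}^nF_{a_ib_i}(q;m_i)}{(-q^2)^{a}\,[M^2-(q+p)^2]^{a_0}},\qquad
F_{ab}(q;m)=\int\frac{d^dl}{i\pi^{d/2}}\,\frac1{[m^2-l^2]^a\,[m^2-(l+q)^2]^b}.\tag{1.2}$$
These integrals have $n+1$ loops. The indices are arbitrary integers, and polynomial numerators are allowed. For $n=2$ the class contains 19 of the 27 master integrals. In particular, 5.2 has $m_1=m_2=m$, and 5.3 has $m_1=m$, $m_2=M$.

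Our results are the following.

1. If all $m_i\in\{0,m,M\}$, every integral (1.2) reduces to functions $A_{jk}$, $B_{jk}$. We give their differential equations in canonical form [11], and their boundary values, for all $j,k$. At every order in $\varepsilon$ and every number of loops, they are multiple polylogarithms of uniform weight in the five letters found at three loops in [5] (Sects. 3–5).
2. For four-dimensional chains of renormalized fermion loops, the square root never appears. Their $L$-loop contributions to $g-2$ are HPLs of $x$ of weight at most $L$ (Sect. 6).
3. For arbitrary masses, all orders in $\varepsilon$ are iterated integrals on an explicit algebraic curve. A class is polylogarithmic if and only if it has at most two different non-zero masses, counting $M$ (Sect. 7).

We use $d=4-2\varepsilon$, set $M=1$, and omit $-i0$ in denominators. We also write
$$w=x^2,\qquad r=\sqrt{1-w},\qquad u=-q^2/4,\qquad \theta=u\,\partial_u,\qquad D=w\,\partial_w .$$
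Values of HPLs at unit argument are called alternating Euler sums.

## 2 One-loop subdiagrams

With $z=u/m^2$, Feynman parametrization gives $F_{11}=\Gamma(\varepsilon)m^{-2\varepsilon}\varphi_\varepsilon(z)$, where
$$\varphi_b(z)=\int_0^1\frac{d\xi}{[1+4\xi(1-\xi)z]^{b}}={}_2F_1(1,b;\tfrac32;-z).$$
Comparison of power series shows that
$$2(1+z)\theta\varphi_b+(1+2bz)\varphi_b=1,\qquad 2b(1+z)\varphi_{b+1}+(1-2b)\varphi_b=1 .\tag{2.1}$$
We introduce
$$s=\sqrt{\frac z{1+z}},\qquad t=\frac{1-s}{1+s},\qquad h=(4+4z)^{-\varepsilon}=\frac{t^\varepsilon}{(1+t)^{2\varepsilon}},\qquad f=2\varepsilon\sqrt{z(1+z)}\,\varphi_{1+\varepsilon}.$$
Then (2.1) gives
$$\theta f=\varepsilon s(1-sf),\qquad f=\varepsilon h\int_t^1\frac{dt'}{t'h(t')},\qquad F_{11}=\frac{\Gamma(\varepsilon)m^{-2\varepsilon}}{1-2\varepsilon}\Big(1-\frac fs\Big).\tag{2.2}$$
Also $\theta h=-\varepsilon s^2h$. The $\varepsilon^n$ coefficient of $f$ is a combination of HPLs of $t$ of weight $n$. The all-order expansion of this bubble is known [12].

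After Wick rotation, the on-shell denominator is $4u(1-i\cos\vartheta/\sqrt u)$. The angular average of its inverse is $\kappa_{2-\varepsilon}(u)/(4u)$, where $\kappa_c(z)={}_2F_1(1,\frac12;c;-1/z)$ satisfies
$$(1+z)\theta\kappa_c=\big[(c-1)z+\tfrac12\big]\kappa_c-(c-1)z,\qquad (c-1)(1+z)\kappa_{c-1}=(c-\tfrac32)\kappa_c+(c-1)z .$$
The first relation shows that $g=\kappa_{1-\varepsilon}/s$ obeys the same differential equation as $f$. Hence $g-f$ is proportional to $h$, and the limit $z\to0$ fixes the constant. Using also the second relation, we have
$$g=f+Gh,\qquad G=\frac{\Gamma^2(1-\varepsilon)}{\Gamma(1-2\varepsilon)},\qquad \frac{\kappa_{2-\varepsilon}}{4u}=\frac{1-\varepsilon}{2(1-2\varepsilon)}\Big(\frac gs-1\Big).\tag{2.3}$$
Thus the on-shell line behaves like one more bubble of mass $M$, with a different boundary condition. A related connection between on-shell and vacuum integrals was found by Broadhurst [1].

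Other indices and numerators produce no new functions:

- For $a,b\ge1$, the Feynman weight $\xi^{a-1}(1-\xi)^{b-1}$ may be symmetrized under $\xi\to1-\xi$. It becomes a polynomial in $\xi(1-\xi)$, so $F_{ab}$ is a combination of functions $\varphi_{\varepsilon+\text{integer}}$. These reduce by (2.1). A non-positive index gives a tadpole times a polynomial, or zero.
- The index $a_0\ge1$ is raised by applying $1-2\theta/a_0$ to $(1-i\cos\vartheta/\sqrt u)^{-a_0}$. For $a_0\le0$ the average is a polynomial.
- One-loop tensor reduction replaces numerators by powers of $q^2$ and $q\cdot p$.

Up to normalization, each massive bubble is therefore $\rho_0+\rho_1sf$, and the averaged on-shell line is $\rho_0+\rho_1sg$. The $\rho_i$ are rational in $z$, with poles only at $0$, $-1$ and $\infty$. A massless bubble gives $\Gamma(\varepsilon)G(4u)^{-\varepsilon}$ times an integer power of $u$ and a rational function of $\varepsilon$.

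The remaining measure is $16\,u^2(4u)^{-\varepsilon}\,du/[u\,\Gamma(2-\varepsilon)]$. As usual, we split the integral at $u=1$ and continue each part analytically in $\varepsilon$. At either end, every power of $u$ in the integrand has a non-zero multiple of $\varepsilon$ in its exponent. Total derivatives therefore integrate to zero.

## 3 Reduction to master integrals with two masses

Let the chain contain $n_m$ bubbles of mass $m$ and $\nu-1$ massless ones, the rest having mass $M$. Subscripts 1 and 2 on $s,t,f,g,h$ mean $z=u/w$ and $z=u$, respectively. Put
$$P_k=f_2^k+k\lambda\,Gh_2f_2^{k-1}.$$
This equals $f_2^k$ for $\lambda=0$ and $g_2f_2^{k-1}$ for $\lambda=1/k$. For every $\lambda$ it satisfies
$$\theta P_k=\varepsilon ks_2(P_{k-1}-s_2P_k).$$
We define
$$\langle R\rangle_{jk}=\varepsilon\int_0^\infty\frac{du}u\,(4u)^{-\nu\varepsilon}R\,f_1^jP_k .\tag{3.1}$$

By Sect. 2, every integral (1.2) is $\Gamma^n(\varepsilon)G^{\nu-1}x^{-2n_m\varepsilon}/\Gamma(1-\varepsilon)$ times a linear combination of such brackets, with $j\le n_m$ and $j+k\le n+2-\nu$. In each bracket, $R$ is $s_1^{\bar j}s_2^{\bar k}$ times a rational function, where $\bar j,\bar k\in\{0,1\}$ are the parities of $j,k$. The finite poles of this rational function lie at $e_0=0$, $e_1=-w$, $e_2=-1$.

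Integration by parts gives
$$\big\langle\theta R-\varepsilon(\nu+js_1^2+ks_2^2)R\big\rangle_{jk}=-\varepsilon j\langle s_1R\rangle_{j-1,k}-\varepsilon k\langle s_2R\rangle_{j,k-1}.\tag{3.2}$$
We solve these relations by the standard reduction of twisted one-forms [13]. Modulo brackets with smaller $j+k$, Eq. (3.2) says that $\langle s_1^{\bar j}s_2^{\bar k}u\,\tau\rangle_{jk}$ vanishes for
$$\tau=\frac{d\rho}{du}+\rho\sum_{i=0}^2\frac{\alpha_i}{u-e_i},\qquad \alpha_0=\frac{\bar j+\bar k}2-\nu\varepsilon,\quad\alpha_1=-\frac{\bar j}2-j\varepsilon,\quad\alpha_2=-\frac{\bar k}2-k\varepsilon .$$

For $l\ge1$, the choice $\rho=(u-e_i)^{-l}$ removes a pole of order $l+1$, because $\alpha_i-l\ne0$. The choice $\rho=u^l$ removes $u^{l-1}$, because $l+\sum\alpha_i\ne0$. At the other points, both steps create only simple poles. We are left with the three simple poles, and $\rho=1$ gives one relation among them.

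Hence two integrals suffice for each $(j,k)$. We choose $A_{jk}$ and $B_{jk}$ to be $\langle R\rangle_{jk}$ with $R$ from Table 1.

**Table 1.** The master integrals. The columns $S$ and $T$ are used in Sect. 4.

| $j$, $k$ | | $R$ | $S$ | $T=R+S$ |
|---|---|---|---|---|
| even, even | $A$ | $s_1^2$ | $-s_1^2$ | $0$ |
| | $B$ | $s_2^2$ | $0$ | $s_2^2$ |
| odd, even | $A$ | $s_1$ | $-s_1$ | $0$ |
| | $B$ | $rs_1/(u+1)$ | $-s_1/r$ | $-s_2^2/(rs_1)$ |
| even, odd | $A$ | $s_2$ | $0$ | $s_2$ |
| | $B$ | $xrs_2/(u+w)$ | $-xs_1^2/(rs_2)$ | $-xs_2/r$ |
| odd, odd | $A$ | $s_1s_2$ | $ws_1/(r^2s_2)$ | $s_2/(r^2s_1)$ |
| | $B$ | $xs_1s_2/u$ | $-xs_1/(r^2s_2)$ | $-xs_2/(r^2s_1)$ |

In the first three cases, the relation with $\rho=1$ eliminates the pole at $e_0$, $e_1$ and $e_2$, respectively. In the last case, $\rho=1$ and $\rho=1/u$ express the poles at $e_1$ and $e_2$ through $1/u$ and $1/u^2$. The determinant of this system is proportional to $\alpha_1\alpha_2(1-w)$ and is non-zero.

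Induction on $j+k$ completes the reduction. Its coefficients are rational in $\varepsilon$, $x$ and $r$.

## 4 Master integrals with two masses

Each row of Table 1 satisfies $DR=\theta S$. This is checked using $\theta s_i=s_i(1-s_i^2)/2$ and $Ds_1=-\theta s_1$. We differentiate (3.1), use $Df_1=-\theta f_1$, and apply (3.2) to $S$. The result is
$$\frac1\varepsilon D\langle R\rangle_{jk}=\big\langle\nu S+js_1^2T+ks_2^2S\big\rangle_{jk}-j\langle s_1T\rangle_{j-1,k}-k\langle s_2S\rangle_{j,k-1}.\tag{4.1}$$

The right-hand side is returned to the basis by partial fractions. Writing $A=A_{jk}$ and $B=B_{jk}$, we have:

- for $j,k$ even, $\langle s_1^2s_2^2\rangle=(B-wA)/r^2$;
- for $j$ odd and $k$ even, $\langle s_1s_2^2\rangle=A-B/r$;
- for $j$ even and $k$ odd, $\langle s_1^2s_2\rangle=A-xB/r$ and $\langle s_1^2/s_2\rangle=A+rB/x$;
- for $j,k$ odd, $\langle s_1/s_2\rangle=A+B/x$.

This gives the complete system. For $j$ and $k$ even,
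$$\begin{aligned}
\tfrac1\varepsilon DA&=-\nu A-\frac k{r^2}(B-wA)+k\Big(A_{j,k-1}-\frac xrB_{j,k-1}\Big),\\
\tfrac1\varepsilon DB&=\frac j{r^2}(B-wA)-j\Big(A_{j-1,k}-\frac1rB_{j-1,k}\Big).
\end{aligned}\tag{4.2}$$
For $j$ odd and $k$ even,
$$\begin{aligned}
\tfrac1\varepsilon DA&=-(\nu+k)A+\frac krB+kA_{j,k-1},\\
\tfrac1\varepsilon DB&=\frac{j+k}{r^2}B-\frac1r\big[(\nu+j+k)A-jB_{j-1,k}-kA_{j,k-1}\big].
\end{aligned}\tag{4.3}$$
For $j$ even and $k$ odd,
$$\begin{aligned}
\tfrac1\varepsilon DA&=jA-\frac{jx}rB-jA_{j-1,k},\\
\tfrac1\varepsilon DB&=\Big(\frac{(j+k)w}{r^2}-\nu\Big)B-\frac xr\big[(\nu+j+k)A-jA_{j-1,k}-kA_{j,k-1}\big].
\end{aligned}\tag{4.4}$$
For $j$ and $k$ odd,
$$\begin{aligned}
\tfrac1\varepsilon DA&=\frac1{r^2}\big[(j+(\nu+k)w)A+\nu xB-jA_{j-1,k}-kwA_{j,k-1}\big],\\
\tfrac1\varepsilon DB&=-\frac\nu{r^2}B-\frac x{r^2}\big[(\nu+j+k)A-jA_{j-1,k}-kA_{j,k-1}\big].
\end{aligned}\tag{4.5}$$

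The vector $J$ of master integrals thus obeys $dJ=\varepsilon\,\Omega J$. Here $\Omega$ is a combination, with integer matrices as coefficients, of
$$\frac{dx}x,\qquad\frac{dx}{1-x},\qquad\frac{dx}{1+x},\qquad\frac{dx}{\sqrt{1-x^2}},\qquad\frac{dx}{x\sqrt{1-x^2}} .\tag{4.6}$$

Before fixing the constants, we check regularity. All master integrals converge at $u=0$ for small $\varepsilon$. At large $u$, Eq. (2.3) shows that the coefficient of $du/u$ is a sum of powers $u^{-b\varepsilon}$ with $b\ge\nu$, up to terms suppressed by $1/u$. The resulting poles $1/(b\varepsilon)$ are cancelled by the factor $\varepsilon$ in (3.1). So $A$ and $B$ are jointly holomorphic in $(w,\varepsilon)$ near $(1,0)$, apart from the explicit factor $r$ in $B$ when $j+k$ is odd. We may therefore set $x=1$ order by order in $\varepsilon$.

Let $[R]_{n\sigma}$, with $\sigma\in\{0,1\}$, denote (3.1) at $x=1$ with $f_1^jP_k$ replaced by $f^nh^\sigma$. Then
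$$\langle R\rangle_{jk}\big|_{x=1}=[R]_{j+k,0}+k\lambda G\,[R]_{j+k-1,1}.\tag{4.7}$$
At this point, $A$ has $R=s$ and $B$ vanishes if $j+k$ is odd. If $j$ and $k$ are even, both have $R=s^2$. If $j$ and $k$ are odd, they have $R=s^2$ and $R=1-s^2$, respectively.

We use $4u=(1-t)^2/t$ and $du/u=-dt/(st)$. With $E_{n\sigma}=t^{\nu\varepsilon}(1-t)^{-2\nu\varepsilon}f^nh^\sigma$, we have
$$\begin{aligned}
[s]_{0\sigma}&=\frac1{\nu+\sigma}+\varepsilon\int_0^1\frac{dt}t\big(E_{0\sigma}-t^{(\nu+\sigma)\varepsilon}\big),\\
[s-s^2]_{n\sigma}&=2\varepsilon\int_0^1\frac{E_{n\sigma}\,dt}{1+t},\\
[1-s^2]_{n\sigma}&=4\varepsilon\int_0^1\frac{E_{n\sigma}\,dt}{1-t^2}\qquad(n\ge1).
\end{aligned}\tag{4.8}$$
These integrals may be expanded in $\varepsilon$ under the integral sign. For the last one this holds because $f$ vanishes at $t=1$. By (2.2), their $\varepsilon^N$ coefficients are alternating Euler sums of weight $N$.

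Integration by parts with $R=1$ gives, for $n\ge1$,
$$(\nu+n+\sigma)[s^2]_{n\sigma}=n[s]_{n-1,\sigma}-\nu[1-s^2]_{n\sigma}.\tag{4.9}$$
Together with (4.8), this determines all the values (4.7) recursively, and it preserves the weight.

The solution for $J=\sum_N\varepsilon^NJ^{(N)}$ is now
$$J^{(N)}(x)=\sum_{l=0}^N\ \int\limits_{1\to x}\underbrace{\Omega\cdots\Omega}_{l}\;J^{(N-l)}(1),\tag{4.10}$$
where the integral is iterated along the path from 1 to $x$. Regularity implies $DJ=O(1/r)$, so the residue of $\Omega$ at $x=1$ annihilates $J(1)$. All integrals in (4.10) therefore converge.

The substitution $x=2y/(1+y^2)$, also used in [5], turns the last two forms in (4.6) into $2\,dy/(1+y^2)$ and $dy/y$. The first three become logarithmic forms with poles at $y=0,\pm1,\pm i$. This proves the first result:

*For all $j$, $k$, $\nu$ and $N$, the $\varepsilon^N$ coefficients of $A_{jk}$ and $B_{jk}$ are sums of products of alternating Euler sums and multiple polylogarithms of $y$, based at $y=1$ and with singularities at $0,\pm1,\pm i$. Each product has total weight $N$.*

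## 5 Three-loop master integrals with 5 lines

We now carry out the reduction of 5.2 and 5.3 explicitly. Here $\nu=1$. Equations (2.2) and (2.3) give
$$I_{5.3}=\mathcal Nx^{-2\varepsilon}K,\qquad I_{5.2}=\mathcal Nx^{-4\varepsilon}K',\qquad\mathcal N=-\frac{8\,\Gamma^2(\varepsilon)}{\varepsilon\,\Gamma(1-\varepsilon)(1-2\varepsilon)^3}.\tag{5.1}$$
The quantity $K$ is $\varepsilon$ times the integral of $u^2(1-f_1/s_1)(1-f_2/s_2)(1-g_2/s_2)$ with measure $(4u)^{-\varepsilon}du/u$. In $K'$, the factor $1-f_2/s_2$ is replaced by a second factor $1-f_1/s_1$.

Take $\lambda=1/2$ and put $\Delta=(u+w)(u+1)$. Dropping a scaleless term, we have
$$K=-2Z_2-Z_1+\langle u(u+1)\rangle_{02}+2\langle s_1s_2\Delta\rangle_{11}-\langle s_1\Delta\rangle_{12},$$
where $Z_1=\langle u^2/s_1\rangle_{10}$ and $Z_2=\langle u^2/s_2\rangle_{01}$. Equation (3.2) with $R=u/s_i$ and $R=u^2/s_i$ yields
$$\langle u/s_1\rangle_{10}=\frac w2A_{10},\qquad\langle u/s_2\rangle_{01}=\frac12A_{01},\qquad (Z_1,Z_2)=-\frac{1-2\varepsilon}{8(1-\varepsilon)}\,(w^2A_{10},\,A_{01}).$$

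Let $U=\langle u\rangle_{02}$, $V=\langle s_1s_2u\rangle_{11}$ and $W=\langle s_1u\rangle_{12}$. The choices $R=u(u+1)$, $s_1s_2\Delta$ and $s_1\Delta$ give, respectively,
$$\begin{aligned}
(2-3\varepsilon)\langle u(u+1)\rangle_{02}&=(1-2\varepsilon)U-2\varepsilon Z_2,\\
(2-3\varepsilon)\langle s_1s_2\Delta\rangle_{11}&=(1-2\varepsilon)\big[\tfrac12(1+w)V+wA_{11}\big]-\varepsilon(Z_1+Z_2),\\
\langle s_1\Delta\rangle_{12}&=\frac{(2+w)W+3wA_{12}}4-\frac{\varepsilon\big[\langle u(u+1)\rangle_{02}+2\langle s_1s_2\Delta\rangle_{11}\big]}{2(1-2\varepsilon)} .
\end{aligned}$$
Finally, $U$ follows from $R=1$ and $R=u+1$, $V$ from $R=s_1s_2\Delta/u$, and $W$ from $R=s_1(u+w)$. The result, exact in $d$, is
$$\begin{aligned}
K&=\frac{2A_{01}+w^2A_{10}}8+\frac{U+(1+w)V}2+wA_{11}-\frac{(2+w)W+3wA_{12}}4,\\
(1-3\varepsilon)U&=\varepsilon(A_{01}-2B_{02}),\\
(1-3\varepsilon)V&=-\tfrac12(1-4\varepsilon)(1+w)A_{11}+\varepsilon xB_{11}-\tfrac\varepsilon2(A_{01}+wA_{10}),\\
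(1-4\varepsilon)W&=-\big[\tfrac w2+\varepsilon(2-3w)\big]A_{12}+2\varepsilon rB_{12}-\varepsilon(U+2V+2wA_{11}).
\end{aligned}\tag{5.2}$$

The derivation used only (3.2), which is symmetric under exchange of the two masses. We therefore obtain 5.2 with no further work. With $\lambda=1$ and the same expression for $V$,
$$\begin{aligned}
K'&=\frac{A_{01}+2w^2A_{10}}8+\frac{wU'+(1+w)V}2+wA_{11}-\frac{(1+2w)W'+3wA_{21}}4,\\
(1-3\varepsilon)U'&=\varepsilon w(A_{10}-2A_{20}),\\
(1-4\varepsilon)W'&=-\big[\tfrac12+\varepsilon(2w-3)\big]A_{21}-2\varepsilon xrB_{21}-\varepsilon(U'+2V+2A_{11}).
\end{aligned}\tag{5.3}$$
Together with (4.10), these formulas give 5.2 and 5.3 to all orders in $\varepsilon$. The dotted integrals 5.2a and 5.3a reduce to the same functions by Sect. 3.

At $\varepsilon=0$, the coefficients of $A_{12}$ and $A_{21}$ are $w(w-4)/8$ and $(1-4w)/8$. They vanish at $x=\pm2$ and $x=\pm\frac12$, where the equations of Ref. [3] have additional poles. The canonical system is regular at these points.

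As a check, we expand 5.3. With $\ell=\ln w$ and up to $O(\varepsilon^3)$, Sect. 4 gives
$$\begin{aligned}
A_{01}&=\tfrac34(1+\zeta_2\varepsilon^2),\qquad A_{10}=\tfrac12w^{-\varepsilon}(1+\zeta_2\varepsilon^2),\qquad B_{02}=\tfrac12(1-\zeta_2\varepsilon^2),\\
A_{11}&=\tfrac5{12}-\tfrac13\varepsilon\ell-\varepsilon^2\big[\tfrac1{12}\zeta_2+\tfrac16\ell^2+\tfrac12\mathrm{Li}_2(1-w)\big],\\
B_{11}&=\varepsilon^2\big[\tfrac12\pi^2+H(1,0;x)+H(-1,0;x)\big],\\
A_{12}&=\tfrac13-\tfrac16\varepsilon\ell+\varepsilon^2\big(\tfrac13\zeta_2-\tfrac1{12}\ell^2\big).
\end{aligned}$$
Substitution in (5.1) and (5.2) yields
$$\begin{aligned}
e^{3\gamma_E\varepsilon}I_{5.3}={}&-\frac{2+w}{3\varepsilon^3}-\frac{10+6w-3w\ell}{3\varepsilon^2}-\frac1\varepsilon\Big[\frac{26+22w}3-7w\ell+\frac{w(1+w)}2\ell^2\\
&+\zeta_2\Big(2-\frac{3w}2+w^2\Big)+(1-w)^2\mathrm{Li}_2(1-w)\Big]+O(1).
\end{aligned}$$
The odd powers of $x$ in the finite part come from $B_{11}^{(2)}$ and $A_{11}^{(3)}$. They sum to
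$$2\pi^2\big[(1-x^2)^2\operatorname{artanh}x-x(1+x^2)\big]=-\tfrac{16}3\pi^2x^3+\tfrac{16}{15}\pi^2x^5+\cdots.$$
These expressions reproduce all pole terms of the numerical series printed in Sect. 5 of Ref. [3]. They also reproduce its finite terms $-52.63789\,x^3$ and $10.52758\,x^5$.

The square root first appears in
$$B_{12}=\varepsilon^3\int_w^1\frac{dw'}{w'\sqrt{1-w'}}\big[2\zeta_2+\mathrm{Li}_2(1-w')\big]+O(\varepsilon^4).$$
It therefore enters $I_{5.3}$ at order $\varepsilon$, in agreement with [5].

## 6 Four-dimensional chains

Let $L_0=\ln4u$, $L_1=-\ln t_1$ and $L_2=-\ln t_2$. Then $\theta L_0=1$, $\theta L_{1,2}=s_{1,2}$ and $DL_1=-s_1$. Let $\mathcal V$ be the span over $\mathbb Q[x,1/x]$ of the functions $u^ns_1^as_2^b$, with $n\in\mathbb Z$ and $a,b\in\{0,1\}$. It is closed under multiplication by $u^{\pm1}$, $1/s_1$ and $1/s_2$.

For $R\in\mathcal V$, define the finite part
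$$\{R\}_{ijk}=\mathrm{f.p.}\int\frac{du}u\,R\,L_0^iL_1^jL_2^k .\tag{6.1}$$
This means that we integrate over $\delta<4u<\Lambda$, expand in $\delta\to0$ and $\Lambda\to\infty$, and keep the term independent of both cutoffs. The operation commutes with $D$. The surface terms of integration by parts are now polynomials in $x^{\pm1}$ and $\ln x$, of degree at most $j$ in $\ln x$.

The reduction uses
$$\begin{aligned}
\theta u^n&=nu^n,\\
\theta(u^n/s_1)&=s_1\big[nu^n+(n-\tfrac12)wu^{n-1}\big],\\
\theta\big(u^n/(s_1s_2)\big)&=s_1s_2\big[nu^n+(n-\tfrac12)(1+w)u^{n-1}+(n-1)wu^{n-2}\big],
\end{aligned}$$
and the second identity with $s_1\to s_2$, $w\to1$. For $n\ge1$ we solve for the highest power of $u$, and for $n\le0$ for the lowest. The terms in which $\theta$ acts on a logarithm stay in $\mathcal V$ and have smaller $i+j+k$. So (6.1) reduces, with coefficients in $\mathbb Q[x,1/x]$, to surface terms and the five cases
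$$R=1,\qquad s_1,\qquad s_2,\qquad s_1s_2,\qquad xs_1s_2/u .\tag{6.2}$$
The two entries of Table 1 whose $R$ contains $r$ are not needed.

For $R=1$ take $S=0$ and $T=1$, and for the other four take $S$ and $T$ from Table 1. The calculation leading to (4.1) now gives
$$\begin{aligned}
D\{R\}_{ijk}={}&-i\{S\}_{i-1,j,k}-j\{s_1T\}_{i,j-1,k}-k\{s_2S\}_{i,j,k-1}\\
&+\delta_{i0}\delta_{k0}\big[(-\ell)^jS|_{u=\infty}-\delta_{j0}S|_{u=0}\big].
\end{aligned}$$
In all five cases, $S$, $s_1T$ and $s_2S$ are combinations of the functions (6.2). Their coefficients, and the endpoint values of $S$, lie in the rational span of $1$, $1/(1-x^2)$ and $x/(1-x^2)$. Only the first three forms in (4.6) occur.

At $x=1$, $R\,du/u$ is a combination of $dt/t$ and $dt/(1\pm t)$. The boundary values are therefore alternating Euler sums of weight $i+j+k+1$. Induction proves the second result:

*Every integral (6.1) is a $\mathbb Q[x,1/x]$-linear combination of products of HPLs of $x$ and alternating Euler sums, of total weight at most $i+j+k+1$.*

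The contribution to $(g-2)/2$ of an ordered chain with $n_m$ lepton loops of mass $m$ and $n_M$ of mass $M$ is $(\alpha/\pi)^{n_m+n_M+1}$ times [14]
$$\int_0^1dt_2\,t_2\,\Pi_1^{n_m}\Pi_2^{n_M}=\int_0^\infty\frac{du}u\big[(1+8u+8u^2)s_2-4u(1+2u)\big]\Pi_1^{n_m}\Pi_2^{n_M},\tag{6.3}$$
where
$$\Pi_i=-\frac59+\frac1{3z_i}+\frac13\Big(1-\frac1{2z_i}\Big)\frac{L_i}{s_i},\qquad z_1=\frac uw,\quad z_2=u .$$
The integral converges, so it equals the sum of the finite parts of its terms. Each term has the form (6.1). At $L$ loops, (6.3) therefore consists of HPLs of $x$ with total weight at most $L$.

The same argument applies to the light-quark mass correction to the pole mass, for the terms with the maximal number of quark loops. This correction is a convergent chain integral [15] with weight $[2u+(1-2u)/s_2]\,du$. Its massless loops supply the powers of $L_0$.

## 7 Chains with three or more masses

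We restore $M$ and denote the different non-zero squared masses by $w_0=M^2,w_1,\dots,w_N$. A subscript $i$ now means $z=u/w_i$, and $P_k$ is built from $f_0$ and $h_0$. For $\mathbf j=(j_0,\dots,j_N)$, put
$$\Phi_{\mathbf j}=s_0^{j_0}P_{j_0}\prod_{i\ge1}(s_if_i)^{j_i},\qquad J_i^{\mathbf j}=\int_0^\infty\frac{du\,(4u)^{-\nu\varepsilon}}{u+w_i}\,\Phi_{\mathbf j}.$$
The argument of Sect. 3 applies with exponents $\frac12\sum j_i-\nu\varepsilon$ at $u=0$ and $-j_i(\frac12+\varepsilon)$ at $u=-w_i$. It reduces every integral (1.2) to the $J_i^{\mathbf j}$.

For $l\ne i$, differentiation and partial fractions give
$$w_l\frac{\partial J_i^{\mathbf j}}{\partial w_l}=j_l\Big[-\tfrac12J_i^{\mathbf j}+(\tfrac12+\varepsilon)X_{il}^{\mathbf j}-\varepsilon X_{il}^{\mathbf j-\mathbf e_l}\Big],\qquad X_{il}^{\mathbf j}=\frac{w_iJ_i^{\mathbf j}-w_lJ_l^{\mathbf j}}{w_i-w_l},\tag{7.1}$$
where $\mathbf e_l$ is a unit vector. The derivative with $l=i$ follows from homogeneity of degree $-\nu\varepsilon$.

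To expand in $\varepsilon$, subtract from $\Phi_{\mathbf j}$ its large-$u$ limit, which is a polynomial in $u^{-\varepsilon}$. The subtracted terms are given by
$$\int_0^\infty\frac{u^{-b\varepsilon}\,du}{u+w_i}=\frac{\pi w_i^{-b\varepsilon}}{\sin\pi b\varepsilon}.$$
The remainder can be expanded under the integral sign. Its coefficients are built from rational functions of $u$ and the $s_i$, logarithms of $u$ and the masses, and HPLs of the $t_i$. Every order is thus a combination of regularized iterated integrals on the curve
$$s_i^2(u+w_i)=u,\qquad i=0,\dots,N .\tag{7.2}$$
This is a $2^{N+1}$-fold cover of the $u$ line, with $N+2$ branch points of order two. By the Riemann–Hurwitz formula, its genus is $1+2^{N-1}(N-2)$. For three masses the genus is one, so elliptic polylogarithms [16] suffice at all loops and all orders in $\varepsilon$.

It remains to show that the higher genus cannot be avoided. We call a function *polylogarithmic* if it is a polynomial in multiple polylogarithms of algebraic arguments, with algebraic functions as coefficients. This property is preserved by analytic continuation and by restriction to a generic line.

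For such a function of one variable, a subgroup of finite index in the monodromy group fixes all the algebraic functions and acts unipotently. Hence every monodromy eigenvalue on the span of its branches is a root of unity.

Consider $n\ge2$ bubbles whose masses differ from each other and from $M$, with unit indices and $a=0$. Multiplying by $\prod m_i^{2\varepsilon}$, we have
$$\hat I=\frac{4^{1-\varepsilon}}{\Gamma(2-\varepsilon)}\int_0^\infty du\,u^{-\varepsilon}\,\kappa_{2-\varepsilon}(u/w_0)\prod_{i=1}^n\Gamma(\varepsilon)\varphi_\varepsilon(u/w_i).$$
Continue to $w_i=-v_i\pm i0$, with $v_0>v_1>\dots>v_n>0$. The branch points $u=v_i$ are distinct and do not pinch the contour. All $2^{n+1}$ boundary values are therefore analytic continuations of $\hat I$.

In their alternating sum, each factor of the integrand is replaced by its discontinuity. For $\kappa$ this is supported on $u<v_0$, and for the $i$-th bubble on $u>v_i$. None of these discontinuities has a pole in $\varepsilon$. So the multiple discontinuity of the $\varepsilon^0$ coefficient of $\hat I$ is a non-zero constant times $\omega_1/v_0$, where
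$$\omega_1=\int_{v_1}^{v_0}du\;u\,\sqrt{\frac{v_0}u-1}\;\prod_{i=1}^n\sqrt{1-\frac{v_i}u}.\tag{7.3}$$
This is a period of a curve of genus $\lfloor n/2\rfloor$.

Let $\omega_2$ be the integral of the absolute value of the same integrand from $v_2$ to $v_1$. Both $\omega_1$ and $\omega_2$ are positive. We vary $v_1$ and apply the Picard–Lefschetz formula:

- a circuit around $v_0$ fixes $\omega_1$ and sends $\omega_2\to\omega_2\pm2i\omega_1$;
- a circuit around $v_2$ fixes $\omega_2$ and sends $\omega_1\to\omega_1\pm2i\omega_2$.

The two functions are therefore linearly independent, and both lie in the span of the branches of $\omega_1$. With suitable orientations, the product of the two circuits has trace 6 and determinant 1. Its eigenvalues $3\pm2\sqrt2$ are not roots of unity. Thus neither $\omega_1$ nor the finite part of $\hat I$ is polylogarithmic.

Now take any class containing two loop masses that differ from each other and from $0$ and $M$. Contracting all its other massive bubbles to tadpoles gives the case $n=2$. Each massless bubble only multiplies the leading discontinuity by $1/\varepsilon$. Combined with Sect. 4, this proves the third result:

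*Treat different masses as independent variables. All $\varepsilon$-expansion coefficients of all integrals in a class (1.2) are polylogarithmic if and only if the class contains at most two different non-zero masses, counting $M$.*

The argument also covers the three-mass coefficient $A_3^{(6)}$ of $g-2$ studied in [10]. It has the form (6.3), with two loops whose masses differ from each other and from $M$. Its triple discontinuity is (7.3) with $n=2$ and the integrand multiplied by a rational function. For generic masses, that integrand has exponent $-\frac12$ at $v_0$ and $\frac12$ at $v_1$ and $v_2$. Both periods are non-zero near their vanishing limits, and their monodromy is unchanged. Hence $A_3^{(6)}$ is not polylogarithmic.

## 8 Conclusion

Table 2 compares the present results with the earlier ones known to us.

**Table 2.** Status of the chain integrals (1.2).

| Integrals | Earlier | Here |
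|---|---|---|
| 5.2, 5.2a, 5.3, 5.3a | series in $x$ [3]; analytic to fixed order in $\varepsilon$ [5] | all orders in $\varepsilon$ |
| Two masses, four loops | orders needed for the pole mass [6,7] | all orders in $\varepsilon$ |
| Two masses, five or more loops | particular five-loop integrals at $d=4$ [8,9] | all loops and all orders in $\varepsilon$ |
| Two-mass chains in $g-2$ | up to five loops [8,9] | HPLs at all loops |
| Three or more masses | double series at three loops and $d=4$ [10] | iterated integrals on (7.2); not polylogarithmic |

The eight three-loop master integrals outside this class are 4.8–4.8b, 5.4, 5.4a and 6.1–6.3. They were expressed through HPLs in Ref. [3] and are not reconsidered here. Nor do we treat the four-loop topologies that are not chains.

Equations (4.2)–(4.10) supply the chain integrals to any depth in $\varepsilon$, as needed for counterterms in higher-loop calculations. For $a_0=0$ they also give the corresponding vacuum integrals with two masses.

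## References

[1] N. Gray, D.J. Broadhurst, W. Grafe, K. Schilcher, Z. Phys. C 48 (1990) 673; D.J. Broadhurst, Z. Phys. C 54 (1992) 599.

[2] A.I. Davydychev, A.G. Grozin, Phys. Rev. D 59 (1999) 054023; M. Argeri, P. Mastrolia, E. Remiddi, Nucl. Phys. B 631 (2002) 388.

[3] S. Bekavac, A.G. Grozin, D. Seidel, V.A. Smirnov, Nucl. Phys. B 819 (2009) 183, arXiv:0903.4760.

[4] E. Remiddi, J.A.M. Vermaseren, Int. J. Mod. Phys. A 15 (2000) 725.

[5] M. Fael, K. Schönwald, M. Steinhauser, arXiv:2008.01102.

[6] M. Fael, F. Lange, K. Schönwald, M. Steinhauser, arXiv:2106.05296.

[7] M. Fael, F. Lange, K. Schönwald, M. Steinhauser, arXiv:2610.33164.

[8] J.-P. Aguilar, D. Greynat, E. de Rafael, Phys. Rev. D 77 (2008) 093010.

[9] O.P. Solovtsova, V.I. Lashkevich, L.P. Kaptari, arXiv:2210.11071, arXiv:2310.11894; L.P. Kaptari, V.I. Lashkevich, O.P. Solovtsova, arXiv:2610.03152.

[10] B. Ananthanarayan, S. Friot, S. Ghosh, arXiv:2003.12030.

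[11] A.V. Kotikov, Phys. Lett. B 254 (1991) 158; J.M. Henn, Phys. Rev. Lett. 110 (2013) 251601.

[12] A.I. Davydychev, M.Yu. Kalmykov, arXiv:hep-th/0012189.

[13] K. Aomoto, M. Kita, *Theory of Hypergeometric Functions*, Springer, 2011.

[14] B.E. Lautrup, E. de Rafael, Phys. Rev. 174 (1968) 1835.

[15] P. Ball, M. Beneke, V.M. Braun, Nucl. Phys. B 452 (1995) 563.

[16] F. Brown, A. Levin, arXiv:1110.6917; J. Broedel, C. Duhr, F. Dulat, L. Tancredi, JHEP 05 (2018) 093.
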